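\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,latexsym}
\usepackage[margin=2.5cm]{geometry}

\title{The minimal speed of a permuted random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\NM}{{\mathbb N}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\maketitle

\begin{abstract}
After each step of a random walk on a graph, the vertices are rearranged by a permutation fixed in advance. Angel, Richey, Spinka and Yehudayoff asked whether this can slow the walk down, and proved that it cannot on regular trees. Here the question is settled for all transitive graphs of exponential growth. The smallest possible speed is the minimal entropy gain of one step divided by the growth rate, and it is attained by iterating a single permutation. The optimal exponential bound on the probability of a slower escape is also determined. For regular trees, the coupling problem left open by these authors is solved, with a sharp criterion for the lead of the permuted walk.
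\end{abstract}

\vspace{.5cm}

\section{Setting, main results and comments}

Let $G$ be an infinite, connected, locally finite graph with vertex set $V$, on which a group $\Gamma$ of automorphisms acts transitively. Let $P=(p(x,y))_{x,y\in V}$ be a $\Gamma$-invariant transition matrix of finite range which is doubly stochastic. This covers the simple and lazy random walks on any transitive graph, as well as all finitely supported random walks on Cayley graphs, symmetric or not. Given a root $o\in V$ and a deterministic sequence $\pi=(\pi_t)_{t\geq 1}$ of bijections of $V$, the \textit{permuted random walk} is the Markov chain defined by
\begin{equation}
\label{eq-Walk}
Y_0\,=\,o\;,\qquad Y'_t\,\sim\,p(Y_{t-1},\,\cdot\,)\;,\qquad Y_t\,=\,\pi_t(Y'_t)\;.
\end{equation}
If all $\pi_t$ are the identity, the walk is denoted by $X_t$. We write $|x|$ for the distance from $x$ to $o$ and $B_r$ for the ball of radius $r$ around $o$. By subadditivity, the \textit{speed} and the \textit{growth rate}
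$$
\ell\;=\;\lim_{t\to\infty}\frac{|X_t|}{t}\quad\mbox{(a.s.)}\;,
\qquad
v\;=\;\lim_{r\to\infty}\frac{\log\#B_r}{r}\;=\;\inf_{r\in\NM}\frac{\log\#B_r}{r}
$$
exist. It is assumed throughout that $v>0$. The problem, raised by Angel, Richey, Spinka and Yehudayoff \cite{ARSY}, is whether $\pi$ can be chosen such that $Y_t$ escapes more slowly than $X_t$.

\vspace{.2cm}

There is an entropic obstruction. Let $H$ be the Shannon entropy, and let $P$ act on row vectors, $(\alpha P)(y)=\sum_x\alpha(x)p(x,y)$. The \textit{minimal entropy gain} of $P$ is
\begin{equation}
\label{eq-Gain}
h_*\;=\;\inf_\alpha\,\Delta(\alpha)\;,\qquad \Delta(\alpha)\;=\;H(\alpha P)-H(\alpha)\;,
\end{equation}
where $\alpha$ runs over the finitely supported probability vectors on $V$. As $P$ is doubly stochastic, $h_*\geq 0$. Permutations do not change the entropy, so the law of $Y_t$ has entropy at least $th_*$ and does not fit into a ball of radius much smaller than $th_*/v$. It is less clear that this obstruction should be the only one. If $\alpha$ is nearly optimal in \eqref{eq-Gain}, then $\alpha P$ need not be, and no permutation turns $\alpha P$ back into $\alpha$ when $h_*>0$. The first result states that the bound is nevertheless attained, and that this does not even require time-dependent permutations.

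\begin{theo}
\label{theo-Speed}
For every sequence $\pi$ of permutations, almost surely
\begin{equation}
\label{eq-LowerSpeed}
\liminf_{t\to\infty}\,\frac{|Y_t|}{t}\;\geq\;\frac{h_*}{v}\;.
\end{equation}
Moreover, there is a permutation $\sigma$ of $V$ such that, for the constant sequence $\pi_t=\sigma$, the quotient $|Y_t|/t$ converges almost surely to $h_*/v$.
\end{theo}

An escape at a speed below $h_*/v$ is exponentially unlikely, and the best exponent can be identified. For $\theta\in[0,1]$, let $N(\theta)\leq 1$ be the norm of the operator $f\mapsto fP$ on $\ell^q(V)$, where $q=(1-\theta)^{-1}$. Note that $N(0)=N(1)=1$.

\begin{theo}
\label{theo-LD}
For all $s>0$,
\begin{equation}
\label{eq-LD}
\lim_{t\to\infty}\;\frac{1}{t}\,\log\,\sup_\pi\,\PM\big(|Y_t|\leq st\big)
\;=\;
\inf_{\theta\in[0,1]}\big(\theta sv+\log N(\theta)\big)\;.
\end{equation}
The same holds if the supremum is restricted to constant sequences. The right side is negative if and only if $s<h_*/v$.
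\end{theo}

We say that the walk \textit{can be slowed down} if $h_*/v<\ell$. With the asymptotic entropy $h=\lim_t t^{-1}H(\delta_oP^t)$, one has on Cayley graphs
\begin{equation}
\label{eq-Chain}
h_*\;\leq\;h\;\leq\;\ell\,v\;.
\end{equation}
The first inequality follows by telescoping and the second is due to Guivarc'h \cite{Gui}. A walk therefore resists all permutations precisely if both are equalities.

\begin{coro}
\label{coro-Groups}
{\rm (i)} The simple random walk on $G$ can be brought to speed zero by permutations if and only if $G$ is amenable.

\noindent {\rm (ii)} Let $G$ be a Cayley graph of a hyperbolic group which is not virtually free. Then every finitely supported random walk whose steps generate the group as a semigroup can be slowed down.
\end{coro}

Part (i) applies, in particular, to amenable graphs with $\ell>0$, such as the lamplighter graph over $\mathbb{Z}^3$. At the opposite extreme lies the $d$-regular tree $\TM_d$, $d\geq 3$, with the isotropic walk
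\begin{equation}
\label{eq-Isotropic}
p(x,x)\,=\,\kappa\,\in\,[0,1)\;,\qquad p(x,y)\,=\,\frac{1-\kappa}{d}\quad\mbox{for neighbors }x,y\;.
\end{equation}
The main result of \cite{ARSY} is that, for $\kappa\geq\frac{1}{d+1}$ and each fixed $t$, the distance $|Y_t|$ stochastically dominates $|X_t|$. The corresponding order between the two processes fails. It is left open in Section~1.3 of \cite{ARSY} whether the processes can always be coupled such that $|X_t|\leq|Y_t|$ for all large $t$. The case $\varphi=0$ of the next theorem answers this affirmatively.

\begin{theo}
\label{theo-Coupling}
Consider the walk \eqref{eq-Isotropic} on $\TM_d$, $d\geq 3$. Let $\gamma_1\geq\gamma_2\geq\ldots\geq 0$ and $\varphi(t)=\gamma_1+\ldots+\gamma_t$. Then the following are equivalent:

\vspace{.1cm}

\noindent {\rm (i)} $\;\sum_{t\geq 1}\gamma_t^2<\infty$.

\vspace{.1cm}

\noindent {\rm (ii)} For every sequence $\pi$ of permutations, there is a coupling of $(X_t)_{t\geq 0}$ and $(Y_t)_{t\geq 0}$ such that almost surely $|Y_t|\geq|X_t|+\varphi(t)$ for all sufficiently large $t$.
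\end{theo}

For example, a lead of order $t^{1/2}(\log t)^{-c}$ can be guaranteed if and only if $c>\frac12$. In \cite{ARSY} such a lead is obtained for some $c>0$, under the assumption that all $\pi_t$ are automorphisms of the tree.

\vspace{.2cm}

The last result shows that isotropy is indispensable here. Color the edges of $\TM_d$ by $1,\ldots,d$ such that each color occurs once at each vertex. Given a probability vector $\mu=(\mu_1,\ldots,\mu_d)$ with positive entries, let $p(x,y)=\mu_i$ if $x$ and $y$ are joined by an edge of color $i$.

\begin{theo}
\label{theo-Aniso}
For this walk on $\TM_d$, $d\geq 3$, one has $h_*=H(\mu)-\min_{\tau>0}F(\tau)$, where
\begin{equation}
\label{eq-F}
F(\tau)\;=\;\tau\,+\,\log\Big(1+\sum_{i=1}^d\frac{1}{e^{\tau/\mu_i}-1}\Big)\,+\,\sum_{i=1}^d\mu_i\log\big(1-e^{-\tau/\mu_i}\big)\;.
\end{equation}
If $\mu$ is not uniform, then $h_*<h$. The walk can be slowed down if and only if $\mu$ is not uniform.
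\end{theo}

Walks of the type \eqref{eq-Walk} have been studied on finite graphs with regard to hitting times \cite{PS} and mixing times \cite{CD}. On infinite spaces they occur in Gou\"ezel's exponential bounds for random walks on hyperbolic spaces \cite{Gou}, from which the question of \cite{ARSY} arose. The proofs in \cite{ARSY} rest on an exact isoperimetric inequality for $\TM_d$. For other non-amenable graphs, that paper gives an $\ell^2$-argument which corresponds to $\theta=\frac12$ in \eqref{eq-LD}. It yields the lower bound $-\frac{2}{v}\log N(\frac12)$ on the speed, which is not sharp. For the simple random walk on $\TM_3$ it is about $0.17$, whereas $h_*/v=\frac13$. We are not aware of an earlier determination of the minimal speed on a non-amenable graph other than a regular tree.

\vspace{.2cm}

Several ingredients are borrowed from other fields. The minimal entropy gain of a channel is a known quantity in quantum information theory \cite{Hol}, where it has a thermodynamic interpretation \cite{FBB}. An infimum of the same kind is used by Gorodetski and Kleptsyn \cite{GK} to bound the growth of non-stationary matrix products from below. Lemma~\ref{lem-Expansion} below is the counterpart for operator norms of the relation between $\ell^q$-spectral radii and entropy studied in \cite{ALSW}. The optimal permutations are built from Duda's asymmetric numeral systems \cite{Dud}, chained as in the bits-back coding scheme of Townsend, Bird and Barber \cite{TBB}. Horocyclic weights are a classical tool for computing norms of transition operators, see \cite{SW}, and \eqref{eq-F} is an entropic analogue of the Akemann-Ostrand formula for the $\ell^2$-norm \cite{AO}. Finally, the division of the proof of Theorem~\ref{theo-Coupling} into a comparison with logarithmic loss and a coupling of two ordinary walks follows the treatment of automorphisms in \cite{ARSY}.

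\vspace{.2cm}

The results have some limitations. If $h_*=0$, they do not give the order of the sublinear displacement. The permutation $\sigma$ in Theorem~\ref{theo-Speed} is obtained by a random choice, and its construction uses that $P$ has finite range.

\section{Outline of the proofs of Theorems~\ref{theo-Speed}, \ref{theo-LD}, \ref{theo-Coupling} and \ref{theo-Aniso}}

This section states the intermediate results and derives the theorems from them. Their proofs are given in Sections~\ref{sec-General} to \ref{sec-Aniso}. The lower bounds on $|Y_t|$ come from the following two lemmata.

\begin{lemma}
\label{lem-Holder}
For all $\pi$, all finite $A\subset V$ and all $\theta\in[0,1]$, one has $\PM(Y_t\in A)\leq(\#A)^\theta N(\theta)^t$.
\end{lemma}

\begin{lemma}
\label{lem-Expansion}
One has $\log N(\theta)\geq-\theta h_*$ for $\theta\in[0,1]$. Moreover, there is a constant $C$ such that $\log N(\theta)\leq-\theta h_*+C\theta^2$ for $\theta\in[0,\frac12]$.
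\end{lemma}

For the converse direction, let us call a pair $(\alpha,\beta)$ of finitely supported probability vectors on $V$ \textit{admissible} if all their entries are rational and $\supp(\alpha P)\subset\supp(\beta)$. To such a pair is associated the random variable
$$
R_{\alpha,\beta}\;=\;\frac{\alpha(x)}{\beta(y)}\;,\qquad\mbox{where }(x,y)\mbox{ has the law }\alpha(x)p(x,y)\;.
$$
For $\beta=\alpha P$, the expectation of $\log R_{\alpha,\beta}$ equals $\Delta(\alpha)$. The idea is to pack many disjoint copies of a neighborhood of the supports into $G$ and to use the label of the copy as a memory. After each step, the permutation writes the position $y$ inside the copy into the memory, which multiplies the label by about $\beta(y)^{-1}$. It then reads a new position $x$ out of the memory, which multiplies the label by about $\alpha(x)$. This leads to the central estimate of the paper.

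\begin{proposi}
\label{prop-Coding}
Let $(\alpha_t,\beta_t)_{t\geq 1}$ be admissible pairs with $\alpha_1=\delta_o$. Let $Q_t\in\NM$ be a common denominator of the entries of $\alpha_t$ and $\beta_t$, and let $\rho_t\in\NM$ be such that both supports lie in $B_{\rho_t-1}$. Suppose that $\log Q_t+\rho_t=o(t)$. Then there is a random permutation $\sigma$ with the following property. Let $(Y_t)_{t\geq 0}$ be, conditionally on $\sigma$, the walk \eqref{eq-Walk} with $\pi_t=\sigma$. On the same probability space there are independent random variables $R_t$, distributed as $R_{\alpha_t,\beta_t}$, such that for all $t\geq 1$
\begin{equation}
\label{eq-Coding}
v\,|Y_t|\;\leq\;L_t\,+\,\varepsilon_t\;,\qquad L_t\;=\;\max_{1\leq k\leq t}\;\sum_{j=k+1}^t\log R_j\;,
\end{equation}
with a deterministic sequence $\varepsilon_t=o(t)$.
\end{proposi}

\noindent {\bf Proof} of Theorem~\ref{theo-Speed}. Let $0<s<h_*/v$. By Lemma~\ref{lem-Expansion}, $\theta sv+\log N(\theta)<0$ for small $\theta>0$. Lemma~\ref{lem-Holder} with $A=B_{st}$ shows that $\PM(|Y_t|\leq st)$ decays exponentially, and the Borel-Cantelli lemma gives \eqref{eq-LowerSpeed}.

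\vspace{.1cm}

For the second claim, take a minimizing sequence in \eqref{eq-Gain} and approximate each $(\alpha,\alpha P)$ by rational probability vectors with the same supports. This produces a sequence of admissible pairs along which $\EM\log R_{\alpha,\beta}\to h_*$. Start with any admissible pair with $\alpha_1=\delta_o$, and then run through this sequence so slowly that $\log Q_t+\rho_t=\mathcal{O}(\log(t+1))$. Now apply Proposition~\ref{prop-Coding}. As $|\log R_t|\leq\log Q_t$, Kolmogorov's strong law shows that $\sum_{j\leq k}\log R_j=kh_*+o(k)$ almost surely. Because $h_*\geq 0$, it follows that $L_t\leq th_*+o(t)$. Hence $\limsup_t|Y_t|/t\leq h_*/v$ almost surely. By Fubini's theorem, this holds almost surely for almost every fixed realization of $\sigma$. In view of \eqref{eq-LowerSpeed}, any such realization has the desired property.
\hfill $\Box$

\vspace{.2cm}

For Theorem~\ref{theo-LD} one needs a single pair which is good for all $\theta$ at once. Let us set
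$$
M_{\alpha,\beta}(\theta)\;=\;\EM\,R_{\alpha,\beta}^{-\theta}\;,\qquad\theta\geq 0\;.
$$

\begin{lemma}
\label{lem-Minimax}
For all $a>0$, with the supremum taken over admissible pairs,
\begin{equation}
\label{eq-Minimax}
\sup_{(\alpha,\beta)}\;\inf_{\theta\geq 0}\;e^{\theta a}M_{\alpha,\beta}(\theta)\;\geq\;\inf_{\theta\in[0,1]}\,e^{\theta a}N(\theta)\;.
\end{equation}
\end{lemma}

\noindent {\bf Proof} of Theorem~\ref{theo-LD}. The upper bound is Lemma~\ref{lem-Holder}, and the statement on the sign follows from Lemma~\ref{lem-Expansion}. For the lower bound, fix $0<a<sv$ and an admissible pair $(\alpha,\beta)$. Apply Proposition~\ref{prop-Coding} with $(\alpha_t,\beta_t)=(\alpha,\beta)$ for all $t\geq 2$, and put $n=t-1$. If $n$ real numbers have a non-positive sum, then one of their cyclic shifts has only non-positive partial sums, namely the shift starting after a maximal partial sum. Applied to the i.i.d.\ variables $\log R_t-a,\ldots,\log R_2-a$, this well-known cycle lemma yields
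$$
\PM(L_t\leq an)\;\geq\;\frac1n\;\PM\Big(\sum_{j=2}^t\log R_j\leq an\Big)\;.
$$
By the Cram\'er-Chernoff theorem for closed half-lines (see \cite{DZ}, Section~2.2.1), $\frac1n$ times the logarithm of the right side converges to $\inf_{\theta\geq 0}(\theta a+\log M_{\alpha,\beta}(\theta))$. For large $t$, the event $L_t\leq an$ implies $|Y_t|\leq st$ due to \eqref{eq-Coding}. The probability of the latter event is an average over $\sigma$, and is thus at most its supremum over constant sequences. Now Lemma~\ref{lem-Minimax} gives
$$
\liminf_{t\to\infty}\;\frac1t\,\log\sup_{\pi\;{\rm constant}}\PM\big(|Y_t|\leq st\big)\;\geq\;\inf_{\theta\in[0,1]}\big(\theta a+\log N(\theta)\big)\;.
$$
The right side is Lipschitz in $a$, so the limit $a\uparrow sv$ concludes the proof.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Corollary~\ref{coro-Groups}. (i) By Kesten's criterion, $G$ is amenable if and only if $N(\frac12)=1$ (see \cite{LP}, Chapter~6). If $h_*=0$, then $N(\frac12)=1$ by Lemma~\ref{lem-Expansion}. Conversely, $\log N$ is non-positive and, by the Riesz-Thorin theorem, convex. If it vanishes at $\frac12$, it vanishes identically, and Lemma~\ref{lem-Expansion} forces $h_*=0$. Now apply Theorem~\ref{theo-Speed}. (ii) Under these hypotheses, Gou\"ezel, Math\'eus and Maucourant proved that $h<\ell v$ (\cite{GMM}, Theorem~1.5). Hence $h_*<\ell v$ by \eqref{eq-Chain}.
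\hfill $\Box$

\vspace{.2cm}

We now turn to the tree and set $b=d-1$, so that $v=\log b$. Fix an end of $\TM_d$. Every vertex then has one \textit{parent}, its neighbor in the direction of the end, and $b$ \textit{children}. The height $\hh:V\to\mathbb{Z}$ vanishes at $o$ and increases by $1$ from a parent to a child. Let us record the changes of height caused by the random steps, and ignore those caused by the permutations:
\begin{equation}
\label{eq-S}
S_t\;=\;\sum_{j=1}^t\big(\hh(Y'_j)-\hh(Y_{j-1})\big)\;.
\end{equation}
As $Y'_j=\pi_j^{-1}(Y_j)$, this is a function of the path $Y$. For the walk \eqref{eq-Isotropic} and any $\pi$, the increments of $S$ are i.i.d.\ with the law $\nu$ given by
$$
\nu(1)\,=\,\frac{(1-\kappa)b}{d}\;,\qquad\nu(0)\,=\,\kappa\;,\qquad\nu(-1)\,=\,\frac{1-\kappa}{d}\;.
$$
Such a process will be called a $\nu$-walk. The next lemma replaces the stochastic order at fixed times by a pathwise bound.

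\begin{lemma}
\label{lem-Pathwise}
For the walk \eqref{eq-Isotropic} and every $\pi$, almost surely $|Y_t|\geq S_t-4\log_b(t+1)$ for all large $t$. If all $\pi_t$ are the identity, then $|Y_t|-S_t$ is almost surely bounded in $t$.
\end{lemma}

\begin{lemma}
\label{lem-Lead}
Let $\gamma_t$ and $\varphi$ be as in Theorem~\ref{theo-Coupling}. If $\sum_t\gamma_t^2<\infty$, there is a coupling of two $\nu$-walks $S$ and $\tilde S$ such that almost surely $S_t-\tilde S_t\geq\varphi(t)+t^{1/3}$ for all large $t$. If $\sum_t\gamma_t^2=\infty$, then $\inf_t(S_t-\tilde S_t-\varphi(t))=-\infty$ almost surely in every coupling.
\end{lemma}

\noindent {\bf Proof} of Theorem~\ref{theo-Coupling}. Let $S$ and $\tilde S$ be the processes \eqref{eq-S} associated to $Y$ and $X$, respectively. Suppose (i). Draw $(S,\tilde S)$ from the coupling of Lemma~\ref{lem-Lead}. Then draw $Y$ from its conditional law given $S$, and $X$ from its conditional law given $\tilde S$. By Lemma~\ref{lem-Pathwise}, almost surely and for large $t$,
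$$
|Y_t|-|X_t|\;\geq\;S_t-\tilde S_t-4\log_b(t+1)-\mathcal{O}(1)\;\geq\;\varphi(t)\;.
$$
Conversely, apply (ii) to the identity permutations. By the second part of Lemma~\ref{lem-Pathwise}, $S_t-\tilde S_t-\varphi(t)$ is almost surely bounded from below, and Lemma~\ref{lem-Lead} implies (i).
\hfill $\Box$

\vspace{.2cm}

The computation of $h_*$ is based on an identity which holds on every graph. Here $\KL$ denotes the relative entropy of two probability measures on $V\times V$.

\begin{lemma}
\label{lem-Weights}
Let $c(x,y)>0$ be defined whenever $p(x,y)>0$, and suppose that for some $\eta\in\mathbb{R}$
\begin{equation}
\label{eq-Weights}
\sum_xp(x,y)\,c(x,y)\,=\,1\quad\mbox{for all }y\;,\qquad\sum_yp(x,y)\log c(x,y)\,=\,\eta\quad\mbox{for all }x\;.
\end{equation}
Then every finitely supported probability vector $\alpha$ satisfies, with $\beta=\alpha P$,
\begin{equation}
\label{eq-KL}
\Delta(\alpha)-\eta\;=\;\KL\big(\alpha(x)p(x,y)\,\big\|\,\beta(y)p(x,y)c(x,y)\big)\;.
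\end{equation}
In particular, $h_*\geq\eta$. Moreover, $\Delta$ is convex.
\end{lemma}

For the simple random walk on $\TM_d$, the weights $c(x,y)=b^{\hh(y)-\hh(x)}$ satisfy \eqref{eq-Weights} with $\eta=\frac{d-2}{d}\log b=\ell v$. For the walk of Theorem~\ref{theo-Aniso} and $\tau>0$, let us introduce
$$
z_i\,=\,\frac{1}{e^{\tau/\mu_i}-1}\;,\qquad\omega\,=\,\Big(1+\sum_{j=1}^dz_j\Big)^{-1}\;,\qquad u_i\,=\,\frac{\omega(1+z_i)}{\mu_i}\;,\qquad w_i\,=\,\frac{\omega z_i}{\mu_i}\;.
$$
If $x$ and $y$ are joined by an edge of color $i$, set $c(x,y)=u_i$ if $y$ is a child of $x$, and $c(x,y)=w_i$ if $y$ is the parent of $x$.

\begin{lemma}
\label{lem-Critical}
These weights satisfy \eqref{eq-Weights} with $\eta=H(\mu)-F(\tau)$. The function $F$ attains its minimum on $(0,\infty)$. At a minimizer one has, for all $i$, the inequalities $w_i<1<u_i$ and the identities
\begin{equation}
\label{eq-Eigen}
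\mu_i(u_i-1)\;=\;\sum_{j\neq i}\mu_j(1-w_j)\;,\qquad\mu_iu_i(1-w_i)\;=\;\sum_{j\neq i}\mu_jw_j(u_j-1)\;.
\end{equation}
\end{lemma}

\begin{lemma}
\label{lem-Test}
If $\tau$ is a minimizer of $F$, then $h_*\leq H(\mu)-F(\tau)$.
\end{lemma}

\noindent {\bf Proof} of Theorem~\ref{theo-Aniso}. The formula for $h_*$ follows from Lemmata~\ref{lem-Weights}, \ref{lem-Critical} and \ref{lem-Test}. Let $c$ be the weights at a minimizer, so that $\eta=h_*$, and suppose that $h=h_*$. Consider $\alpha_n=\frac1n\sum_{k=0}^{n-1}\delta_oP^k$. By convexity, $\Delta(\alpha_n)\leq\frac1nH(\delta_oP^n)$, which tends to $h_*$. Hence the relative entropy in \eqref{eq-KL} tends to $0$ along $\alpha_n$. Since $\|\alpha_nP-\alpha_n\|_1\leq\frac2n$ and $c$ is bounded, Pinsker's inequality gives
$$
\lim_{n\to\infty}\;\sum_{x,y}p(x,y)\,\big|\alpha_n(x)-c(x,y)\alpha_n(y)\big|\;=\;0\;.
$$
Now multiply the inequality
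$$
\alpha_n(x)\,\big|1-c(x,y)c(y,x)\big|\;\leq\;\big|\alpha_n(x)-c(x,y)\alpha_n(y)\big|\,+\,c(x,y)\,\big|\alpha_n(y)-c(y,x)\alpha_n(x)\big|
$$
by $p(x,y)=p(y,x)$, sum over $x$ and $y$, and let $n\to\infty$. This shows $\sum_i\mu_i|1-u_iw_i|=0$. On the other hand, with $s_i=\tau/\mu_i$,
$$
u_iw_i\;=\;\frac{\omega^2}{\tau^2}\;\frac{(s_i/2)^2}{\sinh^2(s_i/2)}\;,
$$
and the last factor is strictly decreasing in $s_i$. Thus all $\mu_i$ coincide. For non-uniform $\mu$ one therefore has $h_*<h\leq\ell v$. For uniform $\mu$, it was noted after Lemma~\ref{lem-Weights} that $h_*\geq\ell v$.
\hfill $\Box$

\section{Details of the proofs of Theorems~\ref{theo-Speed} and \ref{theo-LD}}
\label{sec-General}

\noindent {\bf Proof} of Lemma~\ref{lem-Holder}. Permutations act isometrically on $\ell^q(V)$ and $\|\delta_o\|_q=1$. Hence the law of $Y_t$ has $\ell^q$-norm at most $N(\theta)^t$. The exponent conjugate to $q$ is $\theta^{-1}$, so H\"older's inequality gives the claim.
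\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Lemma~\ref{lem-Expansion}. One may assume $0<\theta<1$. By duality and positivity of $p$,
\begin{equation}
\label{eq-Dual}
N(\theta)\;=\;\sup_{\alpha,\beta}\;\sum_{x,y}\alpha(x)^{1-\theta}\,p(x,y)\,\beta(y)^\theta\;,
\end{equation}
where $\alpha$ and $\beta$ run over the finitely supported probability vectors. For $\beta=\alpha P$ one has
\begin{equation}
\label{eq-DeltaSum}
\Delta(\alpha)\;=\;\sum_{x,y}\alpha(x)p(x,y)\,\log\frac{\alpha(x)}{\beta(y)}\;,
\end{equation}
so Jensen's inequality bounds the sum in \eqref{eq-Dual} from below by $e^{-\theta\Delta(\alpha)}$. This proves the first claim.

\vspace{.1cm}

Now let $\theta\leq\frac12$. It suffices to estimate $\|fP\|_q$ for $f=\alpha^{1-\theta}$ with a finitely supported probability vector $\alpha$. Set $\beta=\alpha P$ and $r(x,y)=\alpha(x)/\beta(y)$ for $y\in\supp(\beta)$. Then
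$$
\|fP\|_q^q\;=\;\sum_{y\in\supp(\beta)}\beta(y)\,J(y)^q\;,\qquad J(y)\;=\;\sum_xp(x,y)\,r(x,y)^{1-\theta}\;.
$$
Both $\sum_xp(x,y)$ and $\sum_xp(x,y)r(x,y)$ are equal to $1$. Hence $J(y)\leq 1$ by Jensen's inequality, and so $J(y)^q\leq J(y)$. Let $p_*>0$ be the smallest positive entry of $P$. Whenever $p(x,y)>0$, one has $r(x,y)\leq p_*^{-1}$. Taylor's formula in $\theta$ shows that
$$
r^{1-\theta}\;\leq\;r-\theta\,r\log r+C_0\,\theta^2\;,\qquad r\in[0,p_*^{-1}]\;,
$$
where $C_0<\infty$ is the supremum of $\frac12r^{1-\theta'}(\log r)^2$ over $r\in(0,p_*^{-1}]$ and $\theta'\in[0,\frac12]$. Together with \eqref{eq-DeltaSum} this gives $\|fP\|_q^q\leq 1-\theta\Delta(\alpha)+C_0\theta^2$. Consequently
$$
\log N(\theta)\;\leq\;(1-\theta)\big(-\theta h_*+C_0\theta^2\big)\;\leq\;-\,\theta h_*+(C_0+h_*)\,\theta^2\;,
$$
which is the second claim.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Proposition~\ref{prop-Coding}. After replacing $\rho_t$ by $\max_{k\leq t}\rho_k$, one may assume that $\rho_t$ is non-decreasing. Set $K_t=\#B_{\rho_t}$. Then $\log K_t\leq\rho_t\log\#B_1=o(t)$.

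\vspace{.2cm}

\noindent {\bf Step 1.} \textit{There are $g_{t,m}\in\Gamma$, indexed by $t\geq 1$ and $m\geq 0$, such that $g_{1,0}$ is the identity, the sets $g_{t,m}B_{\rho_t}$ are pairwise disjoint, and}
\begin{equation}
\label{eq-Packing}
v\,|g_{t,m}o|\;\leq\;\log(m+1)\,+\,\log(2t^2K_t^2)\,+\,v\;.
\end{equation}

\noindent Enumerate the pairs $(t,m)$ in non-decreasing order of the weight $W(t,m)=(m+1)t^2K_t$. The first pair is $(1,0)$, for which we take the identity. Suppose that all pairs preceding $(t,m)$ have been treated, and put $W=W(t,m)$. For each $k$, at most $W/(k^2K_k)$ of these pairs have first entry $k$. The balls chosen so far thus cover at most $W\sum_kk^{-2}<2W$ vertices. Each vertex is within distance $\rho_t$ of exactly $K_t$ vertices. Hence fewer than $2WK_t$ vertices are excluded as the center of the next ball. Since $\#B_r\geq e^{vr}$ for all $r\in\NM$, the ball of radius $\lceil v^{-1}\log(2WK_t)\rceil$ around $o$ contains a vertex which is not excluded. Any $g_{t,m}\in\Gamma$ sending $o$ to this vertex has the required properties.

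\vspace{.2cm}

\noindent {\bf Step 2.} \textit{Let $\alpha$ be a probability vector with entries in $Q^{-1}\NM_0$. There is a bijection $D_\alpha:\NM_0\to\supp(\alpha)\times\NM_0$, $n\mapsto(x,m)$, such that $x$ only depends on $n$ modulo $Q$, each $x$ corresponds to exactly $Q\alpha(x)$ residues, and}
\begin{equation}
\label{eq-ANS}
\Big|\,n-\frac{m}{\alpha(x)}\,\Big|\;\leq\;Q\;.
\end{equation}

\noindent This is the asymmetric numeral system of \cite{Dud}. Partition $\{0,\ldots,Q-1\}$ into sets $I_x$ of size $Q\alpha(x)$, and number the elements of $I_x$ by $0,\ldots,Q\alpha(x)-1$. If $n=kQ+r$ and $r$ is the element number $j$ of $I_x$, put $D_\alpha(n)=(x,kQ\alpha(x)+j)$. Division with remainder shows that this is a bijection. Both $n$ and $m/\alpha(x)$ lie in $[kQ,(k+1)Q)$, which gives \eqref{eq-ANS}.

\vspace{.2cm}

\noindent {\bf Step 3.} \textit{Construction of $\sigma$.}

\vspace{.1cm}

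\noindent For $x\in B_{\rho_t}$, let us write $[t,m,x]=g_{t,m}x$. By Step~1, distinct triples denote distinct vertices. Let $D_{\alpha_t}$ and $D_{\beta_t}$ be as in Step~2 with $Q=Q_t$. Let $U_2,U_3,\ldots$ be independent, with $U_t$ uniform on $\{0,\ldots,Q_t-1\}$. For $t\geq 1$, $m\geq 0$ and $y\in\supp(\beta_t)$ define
$$
\sigma\big([t,m,y]\big)\;=\;[t+1,m',x']\;,\qquad(x',m')\;=\;D_{\alpha_{t+1}}\big(D_{\beta_t}^{-1}(y,m)+U_{t+1}\big)\;.
$$
For every realization of the $U_t$ this map is injective. Neither its domain nor its range contains a vertex $[t,m,x]$ with $|x|=\rho_t$, so both have a countably infinite complement. Matching the two complements in the order of a fixed enumeration of $V$ extends $\sigma$ to a permutation.

\vspace{.2cm}

\noindent {\bf Step 4.} \textit{Verification of \eqref{eq-Coding}.}

\vspace{.1cm}

\noindent The walk starts at $o=[1,0,o]$. By induction, using the $\Gamma$-invariance of $p$ and admissibility,
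$$
Y_{t-1}\,=\,[t,m_t,x_t]\;,\qquad Y'_t\,=\,[t,m_t,y_t]\;,
$$
with $x_t\in\supp(\alpha_t)$ and $y_t\in\supp(\beta_t)$. Given all $U_j$ and $Y_0,\ldots,Y_{t-1}$, the law of $y_t$ is $p(x_t,\cdot)$. Put $n_0=0$ and $n_t=D_{\beta_t}^{-1}(y_t,m_t)$, so that
$$
(x_t,m_t)\;=\;D_{\alpha_t}(n_{t-1}+U_t)\;,\qquad t\geq 2\;.
$$
The triples $(m_j,x_j,y_j)_{j<t}$ determine $n_{t-1}$. They are generated without using $U_t$, and are hence independent of it. Conditionally on them, $n_{t-1}+U_t$ is thus uniform modulo $Q_t$, and Step~2 shows that $x_t$ has the law $\alpha_t$. Therefore the pairs $(x_t,y_t)$ are independent with laws $\alpha_t(x)p(x,y)$. The variables $R_t=\alpha_t(x_t)/\beta_t(y_t)$ are then independent and have the stated laws.

\vspace{.1cm}

By \eqref{eq-ANS}, $m_t\leq\alpha_t(x_t)(n_{t-1}+2Q_t)$, which also holds for $t=1$, and $n_t\leq m_t/\beta_t(y_t)+Q_t$. As $R_t\leq Q_t$, this implies $n_t\leq R_tn_{t-1}+3Q_t^2$. Iterating,
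$$
m_{t+1}+1\;\leq\;n_t+3Q_{t+1}^2\;\leq\;3\sum_{k=1}^tQ_k^2\prod_{j=k+1}^tR_j\,+\,3Q_{t+1}^2\;\leq\;3(t+1)\,e^{L_t}\max_{k\leq t+1}Q_k^2\;,
$$
where $L_t\geq 0$ was used. Hence $\log(m_{t+1}+1)\leq L_t+o(t)$ with a deterministic error. Since $|Y_t|\leq|g_{t+1,m_{t+1}}o|+\rho_{t+1}$, the bound \eqref{eq-Coding} now follows from \eqref{eq-Packing}.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Lemma~\ref{lem-Minimax}. Let $\mathcal{M}$ be the set of all functions $\theta\mapsto e^{\theta a}M_{\alpha,\beta}(\theta)$ on $[0,\infty)$ with $(\alpha,\beta)$ admissible. These functions are positive, continuous and convex.

\vspace{.1cm}

First of all, $\mathcal{M}$ is closed under finite convex combinations with rational weights $\lambda_i>0$. Indeed, given admissible pairs $(\alpha_i,\beta_i)$, translate them by elements of $\Gamma$ such that the sets $\supp(\alpha_i)\cup\supp(\beta_i)$ become pairwise disjoint. Then $\alpha=\sum_i\lambda_i\alpha_i$ and $\beta=\sum_i\lambda_i\beta_i$ form an admissible pair. The factors $\lambda_i$ cancel in the quotient $\alpha(x)/\beta(y)$, so that $M_{\alpha,\beta}=\sum_i\lambda_iM_{\alpha_i,\beta_i}$.

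\vspace{.1cm}

Next let $\alpha_0$ be uniform on $\{x:p(x,o)>0\}$, and complete it to an admissible pair with $\beta_0(o)>e^{-a}$. Then $M_{\alpha_0,\beta_0}(1)\geq\beta_0(o)\sum_xp(x,o)=\beta_0(o)$. By Jensen's inequality, the corresponding $\Phi_0\in\mathcal{M}$ satisfies
\begin{equation}
\label{eq-Phi0}
\Phi_0(\theta)\;\geq\;\big(e^a\beta_0(o)\big)^\theta\;>\;1\;,\qquad\theta\geq 1\;.
\end{equation}

The right side of \eqref{eq-Minimax} lies in $(0,1]$. Let $\zeta$ be a smaller positive number and let $\lambda\in(0,1)$ be rational. By \eqref{eq-Phi0}, there is $T$ such that $\lambda\Phi_0\geq 1$ on $[T,\infty)$. For every $\theta\geq 0$ there is some $\Phi\in\mathcal{M}$ with $\Phi(\theta)>\zeta$. This is clear for $\theta=0$. For $0<\theta<1$ it follows from \eqref{eq-Dual} by approximation with admissible pairs, and for $\theta\geq 1$ from \eqref{eq-Phi0}. By compactness, there are $\Phi_1,\ldots,\Phi_k\in\mathcal{M}$ with $\max_i\Phi_i>\zeta$ on $[0,T]$. The sum $\sum_i\lambda_i\Phi_i(\theta)$ is convex in $\theta\in[0,T]$ and linear in the probability vector $(\lambda_i)$. The minimax theorem thus provides a convex combination $\Phi$ of the $\Phi_i$ with $\min_{[0,T]}\Phi>\zeta$. Its weights can be taken rational, so that $\Phi\in\mathcal{M}$. Then $(1-\lambda)\Phi+\lambda\Phi_0\in\mathcal{M}$ is at least $(1-\lambda)\zeta$ on all of $[0,\infty)$. As $\lambda$ and $\zeta$ were arbitrary, \eqref{eq-Minimax} follows.
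\hfill $\Box$

\section{Details of the proof of Theorem~\ref{theo-Coupling}}

\noindent {\bf Proof} of Lemma~\ref{lem-Pathwise}. Every vertex $y$ has one parent and $b$ children, so that
$$
\sum_xp(x,y)\,b^{\hh(y)-\hh(x)}\;=\;\kappa\,+\,\frac{1-\kappa}{d}\,\big(b+b\cdot b^{-1}\big)\;=\;1\;.
$$
Consider the weighted law $\psi_t(y)=\EM\big(b^{S_t}\,\mathbf{1}_{\{Y_t=y\}}\big)$. By the Markov property,
$$
\psi_t\big(\pi_t(y)\big)\;=\;\sum_x\psi_{t-1}(x)\,p(x,y)\,b^{\hh(y)-\hh(x)}\;.
$$
As $\psi_0=\delta_o$ and $\pi_t$ is a bijection, induction shows that $\psi_t\leq 1$ on $V$ for all $t$. The sphere of radius $n$ has at most $\frac32b^n$ vertices, and therefore
$$
\EM\;\frac{b^{S_t-|Y_t|}}{(1+|Y_t|)^2}\;=\;\sum_y\frac{\psi_t(y)\,b^{-|y|}}{(1+|y|)^2}\;\leq\;\frac32\,\sum_{n\geq 0}\frac{1}{(1+n)^2}\;\leq\;3\;.
$$
By Markov's inequality and the Borel-Cantelli lemma, almost surely $b^{S_t-|Y_t|}\leq(t+1)^2(1+|Y_t|)^2$ for all large $t$. For such $t$, either $|Y_t|\geq S_t$, or $|Y_t|<S_t\leq t$ and then $b^{S_t-|Y_t|}\leq(t+1)^4$. This proves the first claim.

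\vspace{.1cm}

If all $\pi_t$ are the identity, then $S_t=\hh(Y_t)$. Let $z$ be the closest common ancestor of $o$ and $Y_t$. Then $\hh(z)\leq 0$ and $|Y_t|=S_t-2\hh(z)$. Because $z$ lies on the geodesic from $o$ to $Y_t$, it has been visited by the walk. Hence $0\leq|Y_t|-S_t\leq-2\inf_{j\geq 0}S_j$. The infimum is almost surely finite since $\nu$ has positive mean.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Lemma~\ref{lem-Lead}. Suppose that $\sum_t\gamma_t^2<\infty$. The argument is a coupling version of Kakutani's criterion for the equivalence of product measures. Put $\epsilon_t=\min\{\gamma_t+t^{-2/3},\nu(-1)\}$. Then $\sum_t\epsilon_t^2<\infty$, while
$$
\sum_{j=1}^t\epsilon_j\;\geq\;\varphi(t)+3t^{1/3}-\mathcal{O}(1)\;.
$$
Let $\tilde\xi_t$ be the increments of $\tilde S$. Define $\xi'_t$ by changing each value $\tilde\xi_t=-1$ into $1$ with probability $\epsilon_t/\nu(-1)$, independently for all $t$. The $\xi'_t$ are independent with laws $\nu_t=\nu+\epsilon_t(\delta_1-\delta_{-1})$. The variables $\frac12(\xi'_t-\tilde\xi_t)$ are independent Bernoulli variables whose means $\epsilon_t$ have a divergent sum. By the strong law for such variables, almost surely
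\begin{equation}
\label{eq-Gainlead}
\sum_{j=1}^t(\xi'_j-\tilde\xi_j)\;=\;\big(2+o(1)\big)\sum_{j=1}^t\epsilon_j\;.
\end{equation}

Choose $0=T_0<T_1<T_2<\ldots$ such that $\sum_{t>T_k}\epsilon_t^2\leq 4^{-k}$ for $k\geq 1$. One has $\int(\frac{{\rm d}\nu_t}{{\rm d}\nu})^2\,{\rm d}\nu=1+C_1\epsilon_t^2$ with $C_1=\nu(1)^{-1}+\nu(-1)^{-1}$. By the Cauchy-Schwarz inequality, the total variation distance between the products of the $\nu_t$ and of $\nu$ over the block $T_k<t\leq T_{k+1}$ is therefore at most $(\exp(C_14^{-k})-1)^{1/2}$ for $k\geq 1$. This is summable in $k$. On each block, independently, couple the $\xi'_t$ maximally to i.i.d.\ variables $\xi_t$ of law $\nu$. Then $S_t=\xi_1+\ldots+\xi_t$ is a $\nu$-walk. By the Borel-Cantelli lemma, almost surely $\xi_t=\xi'_t$ for all large $t$. Hence $S_t-\tilde S_t$ differs from \eqref{eq-Gainlead} by an almost surely bounded amount, and the first claim follows.

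\vspace{.1cm}

Now suppose that $\Sigma_T=\sum_{t\leq T}\gamma_t^2$ diverges, and consider any coupling. Set $Z_t=S_t-\tilde S_t$ and
$$
\Xi_T\;=\;\sum_{t=1}^T\gamma_t\,(Z_t-Z_{t-1})\;=\;\sum_{t=1}^{T-1}(\gamma_t-\gamma_{t+1})\,Z_t\,+\,\gamma_TZ_T\;.
$$
By the first expression, $\Xi_T$ is the difference of two random variables with the same mean and with variances at most $\Sigma_T$. Thus $\EM\,\Xi_T^2\leq 4\Sigma_T$. For $k\in\NM$, let $E_k$ be the event that $Z_t\geq\varphi(t)-k$ for all $t$. The coefficients in the second expression are non-negative, so $\Xi_T\geq\Sigma_T-k\gamma_1$ on $E_k$. Hence $\PM(E_k)\leq 4\Sigma_T(\Sigma_T-k\gamma_1)^{-2}$ for large $T$, and so $\PM(E_k)=0$ for all $k$.
\hfill $\Box$

\section{Details of the proof of Theorem~\ref{theo-Aniso}}
\label{sec-Aniso}

\noindent {\bf Proof} of Lemma~\ref{lem-Weights}. By the first condition in \eqref{eq-Weights}, $\beta(y)p(x,y)c(x,y)$ is a probability measure on $V\times V$. By the second, $\eta=\sum_{x,y}\alpha(x)p(x,y)\log c(x,y)$. Subtracting this from \eqref{eq-DeltaSum} gives \eqref{eq-KL}. The choice $c=1$, $\eta=0$ always satisfies \eqref{eq-Weights}. Thus $\Delta(\alpha)$ is the relative entropy of two measures which depend linearly on $\alpha$, and its convexity follows from the joint convexity of $\KL$.
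\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Lemma~\ref{lem-Critical}. Consider a vertex which is joined to its parent by an edge of color $i$. At this vertex, the first sum in \eqref{eq-Weights} is
\begin{equation}
\label{eq-Column}
\mu_iu_i+\sum_{j\neq i}\mu_jw_j\;=\;\omega\Big(1+\sum_{j}z_j\Big)\;=\;1\;.
\end{equation}
Because $u_i/w_i=e^{\tau/\mu_i}$ and $1+z_j=(1-e^{-\tau/\mu_j})^{-1}$, the second sum is
$$
\mu_i\log w_i+\sum_{j\neq i}\mu_j\log u_j\;=\;\sum_j\mu_j\log u_j\,-\,\tau\;=\;H(\mu)-F(\tau)\;.
$$

Clearly $F(\tau)\to\infty$ as $\tau\to\infty$. As $\tau\downarrow 0$, one has $z_i=\mu_i/\tau-\frac12+\mathcal{O}(\tau)$ and $\log(1-e^{-\tau/\mu_i})=\log(\tau/\mu_i)-\tau/(2\mu_i)+\mathcal{O}(\tau^2)$, so that
$$
F(\tau)\;=\;H(\mu)-(d-2)\,\tau+\mathcal{O}(\tau^2)\;.
$$
Since $d\geq 3$, the minimum is attained in $(0,\infty)$. Using $\partial_\tau z_i=-z_i(1+z_i)/\mu_i$, one finds
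$$
F'(\tau)\;=\;1-\omega\sum_j\frac{z_j(1+z_j)}{\mu_j}+\sum_jz_j\;=\;\frac1\omega\,\Big(1-\sum_j\mu_ju_jw_j\Big)\;.
$$
Hence $\sum_j\mu_ju_jw_j=1$ at a minimizer. Subtracting $\sum_j\mu_j=1$ from \eqref{eq-Column} gives the first identity in \eqref{eq-Eigen}, and subtracting $\sum_j\mu_ju_jw_j=1$ gives the second.

\vspace{.1cm}

It remains to check the inequalities. With $s_i=\tau/\mu_i$, one has for all $i$ and $j$
$$
w_j\;=\;\frac\omega\tau\;\frac{s_j}{e^{s_j}-1}\;<\;\frac\omega\tau\;<\;\frac\omega\tau\;\frac{s_i}{1-e^{-s_i}}\;=\;u_i\;.
$$
If $\omega\leq\tau$, then all $w_j<1$, and the first identity in \eqref{eq-Eigen} shows that all $u_i>1$. If $\omega>\tau$, then all $u_j>1$, and the second identity shows that all $w_i<1$.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Lemma~\ref{lem-Test}. Let $V_k$ be the $k$th generation of descendants of $o$, with $V_0=\{o\}$. Define a positive function $f$ on $\bigcup_kV_k$ by $f(o)=1$ and the following rule. If $y$ is the child of $x\in V_k$ along the edge of color $j$, then
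$$
f(y)\,=\,\frac{f(x)}{u_j}\quad\mbox{for even }k\;,\qquad f(y)\,=\,f(x)\,w_j\quad\mbox{for odd }k\;.
$$
By the definition of $c$, any two neighbors $x$ and $y$ in an even and an odd generation, respectively, satisfy
\begin{equation}
\label{eq-Ratio}
f(x)\;=\;c(x,y)\,f(y)\;.
\end{equation}

Next let $x\in V_k$ be joined to its parent by an edge of color $i$. Put $\chi(x)=\mu_i(u_i-1)$ for even $k$, and $\chi(x)=\mu_iu_i(1-w_i)$ for odd $k$. The identities \eqref{eq-Eigen} say precisely that $f(x)\chi(x)$ equals the sum of $f(y)\chi(y)$ over the children $y$ of $x$. Hence $\sum_{x\in V_k}f(x)\chi(x)$ does not depend on $k$. By Lemma~\ref{lem-Critical}, $\chi$ takes finitely many values, all of them positive. The masses $\sum_{x\in V_k}f(x)$ therefore lie between two positive constants which are independent of $k$.

\vspace{.1cm}

Let $\alpha_n$ be the restriction of $f$ to $V_0\cup V_2\cup\ldots\cup V_{2n}$, divided by its total mass $\Omega_n$. If $y\in V_1\cup V_3\cup\ldots\cup V_{2n-1}$, then all neighbors of $y$ lie in the support of $\alpha_n$. Thus \eqref{eq-Ratio} and \eqref{eq-Weights} give $(\alpha_nP)(y)=f(y)/\Omega_n$. For $x\in V_2\cup V_4\cup\ldots\cup V_{2n-2}$, it follows that
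$$
\sum_yp(x,y)\,\log\frac{\alpha_n(x)}{(\alpha_nP)(y)}\;=\;\sum_yp(x,y)\log c(x,y)\;=\;H(\mu)-F(\tau)\;.
$$
For $x\in V_0\cup V_{2n}$, the left side is at most $H(\mu)$ because $(\alpha_nP)(y)\geq\alpha_n(x)p(x,y)$. These two generations carry an $\alpha_n$-mass of order $\frac1n$. By \eqref{eq-DeltaSum}, one concludes that $\Delta(\alpha_n)\leq H(\mu)-F(\tau)+\mathcal{O}(\frac1n)$, and the claim follows as $n\to\infty$.
\hfill $\Box$

\end{document}
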